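\documentclass[11pt]{article}

\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title{Dirac's Condition and the Jacobi Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\SP}[1]{\left\langle #1\right\rangle}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Fock}{\mathfrak{F}}
\newcommand{\Hil}{\mathfrak{H}}
\newcommand{\Sym}{\mathcal{D}}
\newcommand{\Qh}{Q_\hbar}
\newcommand{\Dh}{D_\hbar}
\renewcommand{\labelenumi}{\textit{\roman{enumi}.)}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
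\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
We determine the accuracy at which Dirac's correspondence between
brackets and commutators forces the Jacobi identity. Every bivector
field has a positive, Hermitian strict quantization with remainder
$O(\hbar^{4/3})$, while a remainder $o(\hbar^{4/3})$ can be achieved
if and only if the bivector field is Poisson. In that case one can
achieve $O(\hbar^2)$, again with positive maps.
\end{abstract}

\section{Introduction}
\label{sec:Intro}

Commutators satisfy the Jacobi identity, and one therefore expects that
only Poisson brackets can be quantized. Whether this is true depends on
what is meant by quantization.

For formal star products it is true, by associativity in second order.
In the operator algebraic framework of Rieffel and Landsman
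\cite{rieffel89,rieffel98,landsman} one has instead linear maps $\Qh$
from functions to bounded operators, and the bracket enters through
\emph{Dirac's condition} that
\begin{equation}
  \label{eq:Defect}
  \Dh(f,g) = [\Qh(f), \Qh(g)] - \I\hbar\, \Qh(\{f,g\})
\end{equation}
be $o(\hbar)$ in norm. This makes sense on any \emph{almost Poisson
manifold}, that is, for the bracket of an arbitrary bivector field. The
Jacobiator
\begin{equation}
  \label{eq:Jac}
  \Jac(f_1,f_2,f_3) = \{f_1,\{f_2,f_3\}\} + \{f_2,\{f_3,f_1\}\}
  + \{f_3,\{f_1,f_2\}\}
\end{equation}
appears in double commutators with a factor $\hbar^2$. The obvious
argument for its vanishing thus needs $\Dh = o(\hbar^2)$, which is more
than even the usual Berezin-Toeplitz estimate $\Dh = O(\hbar^2)$ of
\cite{bms,mamarinescu} provides.

Li \cite{li} showed that every almost Poisson manifold has a strict
quantization if real functions are allowed to become non-self-adjoint
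operators. He also proved that quantizations of his type, which are
local over the manifold, are never Hermitian unless the bracket is zero.
From the other side, Hawkins \cite[Sect.~2]{hawkins} derived the Jacobi
identity from an expansion of the product up to $o(\hbar^2)$ and
proposed this as an axiom. These works leave open whether a bracket
violating the Jacobi identity can be quantized by \emph{self-adjoint}
operators, and if so, how accurately. The same question has a long
history in physics. The momenta of a charged particle in a smooth
distribution of magnetic charge violate the Jacobi identity
\cite{lwp,jackiw}, and this has led to descriptions which enlarge the
phase space or give up Hilbert spaces, see
\cite{kupriyanovszabo,bunkmuellerszabo}.

We answer both parts of the question. Every almost Poisson manifold has
a Hermitian strict quantization over $[0,1]$ with
$\Dh = O(\hbar^{4/3})$. Conversely, every Hermitian quantization obeys
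\begin{equation}
  \label{eq:IntroBound}
  \liminf_{\hbar \to 0}\; \hbar^{-4/3}
  \sum_{a<b} \norm{\Dh(f_a,f_b)}
  \;\ge\; \frac{1}{3} \norm{\Jac(f_1,f_2,f_3)}_\infty^{2/3}
\end{equation}
for real $f_1,f_2,f_3$. Finally, if the Jacobiator vanishes, then
$\Dh = O(\hbar^2)$ can be reached. So the best exponent is exactly $4/3$
for every bracket which is not Poisson, and it is at least $2$ for every
bracket which is. All the maps we construct are positive. In particular,
Rieffel's question whether a Poisson manifold with a strict quantization
always has a positive one \cite[Question~27]{rieffel98} has an
affirmative answer.

The construction has a parallel in the idea by which Beiser, R\"omer and
Waldmann \cite{brw} control the Wick star product. They work at a single
point, where evaluation is a positive functional, and use the
Cauchy-Schwarz inequality to replace estimates for \emph{pairs} of
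functions by seminorms of \emph{single} functions. Different base points
are then related by unitary translations of the Bargmann-Fock space. We
attach Bargmann-Fock spaces to points of the manifold and use such
translations to pass between neighbouring points. Compression by a
projection $P$ takes the place of the positive functional. The
Cauchy-Schwarz inequality bounds the error in a product by a product of
two seminorms, so that an accuracy $\hbar^{2/3}$ for each function gives
$\hbar^{4/3}$ for each pair. To produce $P$ we adapt the way in which
Blackadar and Cuntz \cite{blackadarcuntz} obtain projections from
scaling elements. The proof of \eqref{eq:IntroBound} is a quantitative
form of the flux argument for magnetic monopoles, see \cite{jackiw},
applied to a sphere of radius comparable to $\hbar^{1/3}$.

Section~\ref{sec:Prelim} fixes the definitions and supplies two
estimates for Toeplitz operators. The projection $P$ is built in
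Section~\ref{sec:Projection}, with no reference to a manifold. In
Section~\ref{sec:Arbitrary} we use it to quantize an arbitrary bivector
field. Section~\ref{sec:Obstruction}, which is independent of the
construction, contains the proof of \eqref{eq:IntroBound} and a further
obstruction in the presence of traces. In Section~\ref{sec:Poisson} we
treat Poisson manifolds and deduce the characterization of the Jacobi
identity.

\section{Preliminary results}
\label{sec:Prelim}

Throughout, $M$ is a second countable smooth manifold of positive
dimension without boundary, $\Lambda$ is a smooth real bivector field on
$M$, and $\{f,g\} = \Lambda(\D f, \D g)$.

\begin{definition}
  \label{def:Quantization}
  Let $I \subseteq (0,1]$ accumulate at $0$. A \emph{quantization} of
  $(M,\Lambda)$ is a family of linear maps $\Qh$, $\hbar \in I$, from
  $C_c^\infty(M)$ to $C^*$-algebras $\mathfrak{A}_\hbar$ such that
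  $\Qh(\overline f) = \Qh(f)^*$ and, for all $f,g$ and $\hbar \to 0$,
  \begin{equation}
    \label{eq:Axioms}
    \norm{\Qh(f)} \to \norm{f}_\infty, \qquad
    \norm{\Qh(f)\Qh(g) - \Qh(fg)} \to 0, \qquad
    \norm{\Dh(f,g)} = o(\hbar).
  \end{equation}
  It is \emph{positive} if $f \ge 0$ implies $\Qh(f) \ge 0$. It is
  \emph{continuous} if $I = (0,1]$, all the operators act on one Hilbert
  space, and $\hbar \mapsto \Qh(f)$ is norm continuous for each $f$.
\end{definition}

A Hermitian strict quantization of $C_c^\infty(M)$ in the sense of
\cite{rieffel98,li} satisfies \eqref{eq:Axioms}. Conversely, a
continuous quantization is a Hermitian strict quantization over $[0,1]$.
Indeed, for a noncommutative polynomial $p$ without constant term, the
norm of $p(\Qh(f_1), \ldots, \Qh(f_k))$ is continuous on $(0,1]$ and
tends to $\norm{p(f_1,\ldots,f_k)}_\infty$ at $0$. Hence the sections
$\Qh(f)$ generate a continuous field with fibre $C_0(M)$ at $0$.
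Constants in $O(\cdot)$ may depend on the functions involved.

On $\R^{2n}$, with coordinates $u = (q,p)$, let
$\{F,G\}_0 = \partial_q F \cdot \partial_p G - \partial_p F \cdot
\partial_q G$ and $\sigma(\xi,\eta) = \{\xi \cdot u, \eta \cdot u\}_0$.
We write $B_R$ for the open ball of radius $R$ around $0$. The
Bargmann-Fock space $\Fock$ carries unitary Weyl operators with
$W(\xi)W(\eta) = \E^{-\I\sigma(\xi,\eta)/2}W(\xi+\eta)$ and normalized
coherent vectors $\chi_v$, $v \in \R^{2n}$. For $0 < h \le 1$ and a
bounded Borel function $F$ the Toeplitz operator is
\[
  T_h(F) = \frac{1}{(2\pi)^n} \int F(\sqrt{h}\, v)\,
  |\chi_v\rangle\langle\chi_v| \,\D v .
\]
We use the following standard facts, see \cite{folland}. The map $T_h$
is the compression of the representation by multiplication operators on
an $L^2$-space. In particular it is unital, positive and contractive,
and $T_h(F)^*T_h(F) \le T_h(|F|^2)$. For
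$e_\xi(u) = \E^{\I \xi \cdot u}$ one has
\begin{equation}
  \label{eq:ToeplitzExp}
  T_h(e_\xi) = \E^{-h|\xi|^2/4}\, W(\sqrt{h}\,\xi),
\end{equation}
and for $\chi = \chi_{u/\sqrt h}$ one has
\begin{equation}
  \label{eq:Berezin}
  \SP{\chi, T_h(F)\chi} = \frac{1}{(2\pi)^n}
  \int F(u + \sqrt h\, v)\, \E^{-|v|^2/2}\, \D v .
\end{equation}

Let $\Sym_R$ be the space of smooth functions on $\R^{2n}$ which are
constant outside $B_R$. For $F \in \Sym_R$ the operator $T_h(F)$ is norm
continuous in $h$. We put
\[
  \norm{F}_* = \max_{1 \le |J| \le 2n+3} \norm{\partial^J F}_\infty,
  \qquad
  \mathsf{C}(F,G) = \tfrac12\left(\I\{F,G\}_0
  - \nabla F \cdot \nabla G\right).
\]
The next estimate goes back to Coburn \cite{coburn}. We include a short
proof of the form we need.

\begin{lemma}
  \label{lem:Product}
  There are constants $C_R$ such that for $F, G \in \Sym_R$ and
  $0 < h \le 1$
  \begin{align}
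    \label{eq:ProductOne}
    \norm{T_h(F)T_h(G) - T_h(FG + h\mathsf{C}(F,G))}
    &\le C_R h^2 \norm{F}_* \norm{G}_*, \\
    \label{eq:ProductZero}
    \norm{T_h(F)T_h(G) - T_h(FG)}
    &\le C_R h \norm{F}_* \norm{G}_* .
  \end{align}
\end{lemma}
\begin{proof}
  By \eqref{eq:ToeplitzExp} we have
  $T_h(e_\xi)T_h(e_\eta) = \E^{z} T_h(e_{\xi+\eta})$ with
  $z = \frac h2(\xi\cdot\eta - \I\sigma(\xi,\eta))$, while
  $h\mathsf{C}(e_\xi,e_\eta) = z e_{\xi+\eta}$. Since
  $\operatorname{Re} z \le h|\xi+\eta|^2/4$, the left side of
  \eqref{eq:ProductOne} for two exponentials is
  \[
    \E^{-h|\xi+\eta|^2/4}\, |\E^z - 1 - z| \le \tfrac12 |z|^2
    \le h^2|\xi|^2|\eta|^2 .
  \]
  Adding constants to $F$ or $G$ changes neither side of
  \eqref{eq:ProductOne}, so we may assume that both vanish outside
  $B_R$. Then $\int |\xi|^2 |\hat F(\xi)| \D\xi$ is bounded by a multiple
  of $\norm{F}_*$, and likewise for $G$. Fourier inversion gives
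  \eqref{eq:ProductOne}, which implies \eqref{eq:ProductZero}.
\end{proof}

By a \emph{Hamiltonian map} we mean the time-one map of a smooth
time-dependent Hamiltonian with compact support in
$[0,1]\times\R^{2n}$. These maps form a group. Any translation agrees
with a Hamiltonian map on a given bounded set. Moreover, any germ $\psi$
of a symplectic diffeomorphism is the germ of a Hamiltonian map. To see
this, reduce to $\psi(0) = 0$, join $\psi$ to its linear part by
$\psi(tu)/t$, join the linear part to the identity in the symplectic
group, and cut off the Hamiltonians which generate this isotopy near $0$.

\begin{lemma}
  \label{lem:Egorov}
  For every Hamiltonian map $\psi$ there are unitaries $U_h(\psi)$ on
  $\Fock$, norm continuous in $h \in (0,1]$, and a constant $C_\psi$
  such that for all $F \in \Sym_4$
  \[
    \norm{U_h(\psi)^* T_h(F) U_h(\psi) - T_h(F \circ \psi)}
    \le C_\psi h \norm{F}_* .
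  \]
\end{lemma}
\begin{proof}
  This is the usual Egorov argument. Let $\psi = \psi_1$, where
  $\frac{\D}{\D t} G \circ \psi_t = \{G,H_t\}_0 \circ \psi_t$ for all
  $G$. Solve $\I h \dot U_t = T_h(H_t) U_t$ with $U_0 = 1$ and put
  $U_h(\psi) = U_1$. The functions
  $G_t = F \circ \psi \circ \psi_t^{-1}$ satisfy
  $\dot G_t + \{G_t,H_t\}_0 = 0$. They lie in a fixed $\Sym_R$, and
  $\norm{G_t}_*$ is bounded by a multiple of $\norm{F}_*$. By
  \eqref{eq:ProductOne},
  \[
    \frac{\D}{\D t}\, U_t^* T_h(G_t) U_t
    = U_t^* \Big( T_h(\dot G_t)
    + \frac{\I}{h}[T_h(H_t),T_h(G_t)] \Big) U_t
  \]
  has norm at most $C_\psi h \norm{F}_*$. Now integrate over
  $t \in [0,1]$.
\end{proof}

\section{Construction of the projection $P$}
\label{sec:Projection}

A copy of $\Fock$ will describe a piece of $M$ correctly only on the
ball $B_3$. We therefore look for a subspace of a sum of many copies
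which is localized in these balls and is almost invariant under the
observables. It will be the cokernel of an operator which acts as the
identity outside $B_2$ and moves states from $B_2$ into the ball $B_1$
of another copy.

Fix smooth functions $c, b: \R^{2n} \to [0,1]$ as follows. The function
$c$ is $0$ on $B_1$ and $1$ outside $B_2$, and $\sqrt{1-c^2}$ is smooth.
The function $b$ is $0$ on $B_2$ and $1$ outside $B_3$. We abbreviate
$T = T_h$.

\begin{definition}
  \label{def:Recentering}
  A \emph{recentering} is a finite family $\Sigma = (\rho_k,\psi_k)_k$
  of smooth real functions and Hamiltonian maps such that
  \begin{equation}
    \label{eq:Recentering}
    c^2 + \sum\nolimits_k \rho_k^2 = 1
    \qquad\text{and}\qquad
    \psi_k(\supp \rho_k) \subseteq B_1 .
  \end{equation}
  Its operators are $K_k = U_h(\psi_k) T(\rho_k)$.
\end{definition}

If finitely many open sets $O_k$ cover $\overline{B_2}$ and the
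Hamiltonian maps $\psi_k$ satisfy $\psi_k(O_k) \subseteq B_1$, then there
is a recentering with $\supp\rho_k \subseteq O_k$. One multiplies
$\sqrt{1-c^2}$ by smooth functions supported in the $O_k$ whose squares
add up to $1$ on $\overline{B_2}$.

\begin{example}
  \label{ex:Translations}
  Cover $\overline{B_2}$ by finitely many balls $a_k + B_1$, and choose
  $\psi_k$ with $\psi_k(u) = u - a_k$ on $a_k + B_1$. We fix one
  resulting recentering and call it $\Sigma_0$.
\end{example}

\begin{lemma}
  \label{lem:Recentering}
  For each recentering $\Sigma$ there is a constant $C_\Sigma \ge 1$
  such that for $0<h\le1$:
  \begin{enumerate}
  \item Each of the following numbers is at most $C_\Sigma h$:
    \[
      \Big\|T(c)^2 + \sum_k K_k^*K_k - 1\Big\|, \quad
      \sum_k \norm{T(c)K_k}, \quad
      \norm{T(1-c)T(b)}, \quad
      \sum_k \norm{K_kT(b)}.
    \]
  \item For $F, G_k \in \Sym_4$ we have
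    $\norm{[T(c),T(F)]} \le C_\Sigma h \norm{F}_*$ and
    \[
      \sum_k \norm{T(G_k)K_k - K_kT(F)}
      \le C_\Sigma \max_k \Big( \sup_{\supp\rho_k}
      |G_k \circ \psi_k - F| + h\norm{F}_* + h\norm{G_k}_* \Big).
    \]
  \end{enumerate}
\end{lemma}
\begin{proof}
  For $F,G \in \Sym_4$, Lemma~\ref{lem:Egorov} and
  \eqref{eq:ProductZero} give
  \[
    T(G)K_k = U_h(\psi_k)\, T(\rho_k \cdot G\circ\psi_k)
    + O(h\norm{G}_*),
    \qquad
    K_kT(F) = U_h(\psi_k)\, T(\rho_k F) + O(h\norm{F}_*),
  \]
  with constants depending only on $\Sigma$. This proves the last
  estimate. It also bounds the second and fourth numbers in the first
  part, because $\rho_k \cdot c\circ\psi_k = 0$ and $\rho_k b = 0$. The
  remaining claims follow from \eqref{eq:ProductZero}, using
  $K_k^*K_k = T(\rho_k)^2$, \eqref{eq:Recentering} and $(1-c)b = 0$.
\end{proof}

\begin{definition}
  \label{def:Network}
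  A \emph{network} consists of a nonempty countable set $A$ of labels, a
  countable set $N$, a recentering $\Sigma(\alpha,m)$ for each
  $(\alpha,m) \in A \times N$, and a \emph{successor}
  $\alpha(m,k) \in A$ of $\alpha$ for each index $k$ of
  $\Sigma(\alpha,m)$.

  \emph{Weights} are numbers $w(\alpha,m) \ge 0$ with
  $\sum_m w(\alpha,m)^2 = 1$ for every $\alpha$. A pair $(\alpha,m)$ is
  \emph{active} if $w(\alpha,m) \ne 0$. The weights are
  \emph{admissible} for $h$ if $C_{\Sigma(\alpha,m)} h \le 1/4$ for all
  active pairs.
\end{definition}

The index $m$ and the weights serve only to pass continuously from one
recentering to another when $\hbar$ varies.

A \emph{path} is a label together with a finite, possibly empty,
sequence of steps $(m,k)$, each leading from the current label to the
corresponding successor. Let $\Gamma$ be the countable set of all paths,
and put $\Hil = \Fock \otimes \ell^2(\Gamma)$. This space depends
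neither on $h$ nor on the weights. A uniformly bounded family
$F = (F_\alpha)_{\alpha \in A}$ of Borel functions acts on $\Hil$ by
$T(F)(\xi \otimes \gamma) = T(F_\alpha)\xi \otimes \gamma$, where
$\alpha$ is the final label of $\gamma$. With the same notation, and for
admissible weights, we define
\begin{equation}
  \label{eq:V}
  S(\xi\otimes\gamma) = \sum_{m,k} w(\alpha,m)\, K_k^{\alpha,m}\xi
  \otimes (\gamma,m,k),
  \qquad
  V = T(c) + S .
\end{equation}
Here $K^{\alpha,m}_k$ are the operators of $\Sigma(\alpha,m)$, and
$(\gamma,m,k)$ is the path $\gamma$ prolonged by one step.

Distinct paths have distinct prolongations. Hence $S^*S$ is block
diagonal. For the same reason, any operator of the form of $S$, with
operators $L_k^{\alpha,m}$ in place of $K_k^{\alpha,m}$, has norm at
most
\begin{equation}
  \label{eq:Column}
  \sup_{(\alpha,m) \text{ active}}\; \sum\nolimits_k
  \big\|L_k^{\alpha,m}\big\| .
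\end{equation}
By Lemma~\ref{lem:Recentering} and admissibility,
$\norm{T(c)^2 + S^*S - 1} \le 1/4$ and $\norm{T(c)S} \le 1/4$. Thus $V$
is bounded and $V^*V \ge 1/4$. It follows that
\begin{equation}
  \label{eq:P}
  P = 1 - V(V^*V)^{-1}V^*
\end{equation}
is an orthogonal projection, and
\begin{equation}
  \label{eq:PV}
  PV = 0, \qquad \norm{V(V^*V)^{-1}} = \norm{(V^*V)^{-1}V^*} \le 2 .
\end{equation}
We study the positive contraction $\Phi(F) = P\,T(F)\,P$.

For a family $F$ we denote by $\norm{F}_\infty$ and $\norm{F}_*$ the
suprema over $\alpha$. A \emph{symbol} is a family in $\Sym_4$ for which
both are finite. On symbols we introduce the seminorm
\begin{equation}
  \label{eq:Seminorm}
  \nu(F) = h \norm{F}_* + \sup_{(\alpha,m) \text{ active}}\;
  \max_k\; \sup_{\supp \rho_k}
  \left| F_{\alpha(m,k)} \circ \psi_k - F_\alpha \right|,
\end{equation}
where $(\rho_k,\psi_k)$ runs through $\Sigma(\alpha,m)$. We say that $F$
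is \emph{carried} by $A_0 \subseteq A$ if it vanishes at all labels
outside $A_0$ and at all successors of such labels.

\begin{proposition}
  \label{prop:Main}
  Let the weights be admissible for $h$, let $F, G$ be symbols carried
  by $A_0$, and let $C_0 \ge 1$ bound $C_{\Sigma(\alpha,m)}$ for all
  active pairs with $\alpha \in A_0$. Then, with a constant $C$
  depending only on $C_0$, $n$ and $c$:
  \begin{enumerate}
  \item $\norm{\Phi(F)\Phi(G) - \Phi(FG + h\mathsf{C}(F,G))}
    \le C\, \nu(F)\, \nu(G)$.
  \item $\norm{\Phi(F)} \le \sup_\alpha \sup_{B_3} |F_\alpha|
    + C h \norm{F}_\infty$.
  \item $\norm{\Phi(F)} \ge \sup_\alpha \sup_{B_1} |F_\alpha|
    - C \sqrt{h}\, (\norm{F}_\infty + \norm{F}_*)$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  The commutator $[T(F),V]$ vanishes on the paths which end outside
  $A_0$. On the other paths we apply the second part of
  Lemma~\ref{lem:Recentering} and \eqref{eq:Column}, and obtain
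  $\norm{[T(F),V]} \le 3C_0\nu(F)$. Since $PV = 0$,
  \[
    P\,T(F)(1-P) = P\,[T(F),V]\,(V^*V)^{-1}V^* ,
  \]
  so this operator has norm at most $6C_0\nu(F)$. Taking adjoints and
  using $\nu(\overline G) = \nu(G)$, we also get
  $\norm{(1-P)T(G)P} \le 6C_0\nu(G)$. The Cauchy-Schwarz inequality for
  the compression now reads
  \[
    \norm{P\,T(F)T(G)P - \Phi(F)\Phi(G)}
    \le \norm{P\,T(F)(1-P)} \norm{(1-P)T(G)P}
    \le 36\,C_0^2\, \nu(F)\nu(G).
  \]
  Together with \eqref{eq:ProductOne} this is the first part.

  For the second part, let $b'$ be the family equal to $b$ on $A_0$ and
  to $0$ elsewhere. By \eqref{eq:PV}, \eqref{eq:Column} and the first
  part of Lemma~\ref{lem:Recentering},
  \[
    \norm{\Phi(b')} \le \norm{P\,T(b')} = \norm{P(1-V)T(b')}
    \le \norm{T(1-c)T(b')} + \norm{S\,T(b')} \le 2C_0h .
  \]
  Write $F = F' + F''$, where $F'$ is $F$ times the indicator function
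  of $B_3$. The real and imaginary parts of $F''$ lie between
  $-\norm{F}_\infty b'$ and $\norm{F}_\infty b'$. Positivity of $\Phi$
  gives $\norm{\Phi(F'')} \le 4C_0h\norm{F}_\infty$, and
  $\norm{\Phi(F')} \le \norm{F'}_\infty$.

  For the last part, fix $\alpha \in A$ and $u \in B_1$. Put
  $\chi = \chi_{u/\sqrt h}$ and $\eta = \chi\otimes\alpha$, where
  $\alpha$ is regarded as a path without steps. Then $S^*\eta = 0$. As
  $c$ is Lipschitz and $c(u) = 0$, formula \eqref{eq:Berezin} yields
  \[
    \norm{(1-P)\eta}^2 \le 4\norm{V^*\eta}^2 = 4\norm{T(c)\chi}^2
    \le 4\SP{\chi,T(c^2)\chi} = O(h).
  \]
  Hence $\SP{\eta,\Phi(F)\eta} = \SP{\chi,T(F_\alpha)\chi}
  + O(\sqrt h \norm{F}_\infty)$. By \eqref{eq:Berezin} again,
  $\SP{\chi,T(F_\alpha)\chi} = F_\alpha(u) + O(\sqrt h\norm{F}_*)$. The
  constants do not depend on $\alpha$ or $u$.
\end{proof}

\section{Quantization of an arbitrary bivector field}
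\label{sec:Arbitrary}

We first write $\Lambda$ in terms of finitely many vector fields. Embed
$M$ into a Euclidean space, let $x^j$ be the coordinate functions, and
let $Z_j$ be their gradients for the induced metric. Then
$\D f = \sum_j (Z_jf)\,\D x^j$, so
$\Lambda = \sum_{j<k} \{x^j,x^k\}\, Z_j \wedge Z_k$. Thus for some
$n \ge 1$ there are real vector fields $Y_1, \ldots, Y_{2n}$ with
\begin{equation}
  \label{eq:Y}
  \{f,g\} = \sum_{a=1}^n \left(Y_af\; Y_{n+a}g - Y_{n+a}f\; Y_ag\right).
\end{equation}
We put
\[
  \mathsf{C}_M(f,g) = \frac{\I}{2}\{f,g\}
  - \frac12 \sum_{a=1}^{2n} Y_af\;Y_ag .
\]
Next choose a complete Riemannian metric on $M$. For $v \in \R^{2n}$ let
$Y_v = \sum_a v^aY_a$ and
\[
  \varphi(x,v) = \exp_x\left( \frac{Y_v(x)}{\sqrt{1+|Y_v(x)|^2}} \right).
\]
This is a smooth map $M \times \R^{2n} \to M$. It satisfies
$\varphi(x,0) = x$, its derivative in $v$ at $0$ is $v \mapsto Y_v(x)$,
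and $\varphi(x,v)$ has distance at most $1$ from $x$. Finally, fix a
smooth map $\kappa: \R^{2n} \to B_4$ which is the identity on $B_3$ and
zero outside $B_4$.

\begin{theorem}
  \label{thm:Arbitrary}
  Every almost Poisson manifold has a continuous positive quantization
  such that for all $f,g \in C_c^\infty(M)$
  \begin{equation}
    \label{eq:FirstOrder}
    \norm{\Qh(f)\Qh(g) - \Qh\big(fg + \hbar\,\mathsf{C}_M(f,g)\big)}
    = O(\hbar^{4/3}).
  \end{equation}
  In particular, $\norm{\Dh(f,g)} = O(\hbar^{4/3})$.
\end{theorem}
\begin{proof}
  Let $a_k$ be the vectors of Example~\ref{ex:Translations}, and let
  $N = \{1,2,\ldots\}$. Choose a countable dense set $A \subseteq M$
  which is stable under all the maps $x \mapsto \varphi(x,a_k/m)$,
  $m \in N$. We use the network with
  \[
    \Sigma(x,m) = \Sigma_0, \qquad x(m,k) = \varphi(x, a_k/m).
  \]
  Put $h = \hbar^{1/3}$. Let
  $w(x,m) = \cos\big(\frac{\pi}{2}(h^{-1} - m)\big)$ if
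  $|h^{-1} - m| < 1$, and $w(x,m) = 0$ otherwise. These are admissible
  weights for $h \le h_0 = 1/(4C_{\Sigma_0})$, and every active $m$
  satisfies
  \begin{equation}
    \label{eq:ActiveM}
    |m^{-1} - h| \le 2h^2 .
  \end{equation}
  For $\hbar \le h_0^3$ we define
  \[
    \Qh(f) = \Phi(F^f), \qquad
    F^f_x(u) = f\big(\varphi(x, h\kappa(u))\big),
  \]
  and for larger $\hbar$ we keep $\Qh$ constant. These maps are linear,
  Hermitian, positive and contractive, and $F^fF^g = F^{fg}$.

  Let $f \in C_c^\infty(M)$. By completeness of the metric, the smooth
  function $f(\varphi(\varphi(x,v),v'))$ vanishes for $x$ outside a
  compact set. Hence its derivatives in $(v,v')$ are bounded uniformly
  in $x$ when $v,v'$ range over a bounded set. This gives
  $\norm{F^f}_* = O(h)$ and
  \begin{equation}
    \label{eq:Taylor}
    f(\varphi(\varphi(x,v),v')) = f(x) + (Y_{v+v'}f)(x)
    + O(|v|^2 + |v'|^2),
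  \end{equation}
  uniformly in $x$. Now let $m$ be active and $u \in \supp\rho_k$. Both
  $u$ and $\psi_k(u) = u - a_k$ lie in $B_3$. We apply \eqref{eq:Taylor}
  once to $(v,v') = (a_k/m, h(u-a_k))$ and once to $(v,v') = (hu,0)$. By
  \eqref{eq:ActiveM} the two sums $v+v'$ differ by $O(h^2)$, so
  \[
    F^f_{x(m,k)}(\psi_k(u)) - F^f_x(u) = O(h^2).
  \]
  Thus $\nu(F^f) = O(h^2)$. The first part of
  Proposition~\ref{prop:Main}, with $A_0 = A$, gives
  \[
    \Qh(f)\Qh(g) = \Qh(fg) + \Phi\big(h\,\mathsf{C}(F^f,F^g)\big)
    + O(h^4).
  \]

  Consider the symbol
  $R = h\,\mathsf{C}(F^f,F^g) - h^3F^{\mathsf{C}_M(f,g)}$. Clearly
  $\norm{R}_\infty = O(h^3)$. On $B_3$ the chain rule and \eqref{eq:Y}
  show that each of its two terms equals
  $h^3\mathsf{C}_M(f,g)(x) + O(h^4)$, uniformly in $x$. By the second
  part of Proposition~\ref{prop:Main} we get $\Phi(R) = O(h^4)$, which
  proves \eqref{eq:FirstOrder}. The estimate for $\Dh$ follows by
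  antisymmetrization. Since $F^f_x(0) = f(x)$ and $A$ is dense, the third
  part of the proposition shows $\norm{\Qh(f)} \to \norm{f}_\infty$.

  It remains to check continuity. When $h$ ranges over a compact subset
  of $(0,h_0]$, only finitely many $m$ are active, and only the
  recentering $\Sigma_0$ occurs. Hence $V$ is norm continuous in $h$, and
  by \eqref{eq:P} so is $P$. On the same range the continuous function
  $(h,x,v) \mapsto F^f_x(\sqrt h\,v) - f(x)$ has compact support.
  Therefore $T_h(F^f)$ is norm continuous as well.
\end{proof}

\begin{remark}
  \label{rem:Exponent}
  The exponent can be read off from the proof. Suppose that each copy of
  $\Fock$ describes a piece of $M$ of size $\ell$, so that
  $h = \hbar/\ell^2$. Freezing the bivector on such a piece costs
  $\hbar\ell$, and the seminorm \eqref{eq:Seminorm} has size
  $\hbar/\ell + \ell^2$. The total error
  $\hbar\ell + (\hbar/\ell + \ell^2)^2$ has its smallest order at
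  $\ell = \hbar^{1/3}$.
\end{remark}

\begin{remark}
  The maps $\Qh$ are compressions of representations of $C_0(M)$, so
  they form a strict Toeplitz quantization in the terminology of
  \cite{rieffel98}. We do not claim that they are injective or that
  their images are subalgebras. The projection $P$ couples different
  base points, which is why the no-go result for local quantizations in
  \cite[Sect.~5]{li} does not apply.
\end{remark}

\section{The Jacobiator as an obstruction}
\label{sec:Obstruction}

We now show that no construction can improve on
Theorem~\ref{thm:Arbitrary} when the Jacobi identity fails. Neither
positivity nor continuity is assumed, $I$ may be a sequence, and the
limits in \eqref{eq:Axioms} need not be uniform in the functions.

\begin{theorem}
  \label{thm:Lower}
  Let $\Qh$ be any quantization of $(M,\Lambda)$, and let
  $f_1,f_2,f_3 \in C_c^\infty(M)$ be real. Then
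  \begin{equation}
    \label{eq:Lower}
    \liminf_{\hbar\to0}\; \hbar^{-4/3} \sum_{a<b} \norm{\Dh(f_a,f_b)}
    \;\ge\; \frac{1}{\pi}
    \left(\frac43 \norm{\Jac(f_1,f_2,f_3)}_\infty\right)^{2/3}.
  \end{equation}
  In particular, \eqref{eq:IntroBound} holds.
\end{theorem}
\begin{proof}
  We may assume that $j = \norm{\Jac(f_1,f_2,f_3)}_\infty$ is positive
  and that $\mathfrak{A}_\hbar$ acts faithfully on a Hilbert space. Put
  $\varepsilon = \hbar^{1/3}$. For $a,b,c \in \{1,2,3\}$ consider the
  self-adjoint operators
  \begin{gather*}
    X_a = \varepsilon^{-2}\Qh(f_a), \qquad
    Y_{ab} = \varepsilon^{-1}\Qh(\{f_a,f_b\}), \qquad
    Z_{abc} = \Qh(\{f_a,\{f_b,f_c\}\}), \\
    E_{ab} = \I\varepsilon^{-4}\Dh(f_a,f_b), \qquad
    J = Z_{123} + Z_{231} + Z_{312}.
  \end{gather*}
  We have $\norm{J} \to j$, and we must estimate
  $d = \sum_{a<b}\norm{E_{ab}}$ from below. By \eqref{eq:Axioms}, the
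  commutator of any two quantized functions is $O(\varepsilon^3)$. Hence
  \begin{equation}
    \label{eq:Nilpotent}
    \I[X_a,X_b] = -Y_{ab} + E_{ab}, \qquad
    \I[X_a,Y_{bc}] = -Z_{abc} + o(1),
  \end{equation}
  and all commutators of the types $[Y,Y]$, $[X,Z]$, $[Y,Z]$ and $[Z,Z]$
  are $O(\varepsilon)$.

  On $\R^3$, with coordinates $s^a$, consider the unitary connection
  $\partial_a + \I\mathcal{A}_a$ given by
  \[
    \mathcal{A}_a(s) = X_a + \frac12\sum_c s^c\, Y_{ca}.
  \]
  Since $\partial_a\mathcal{A}_b - \partial_b\mathcal{A}_a = Y_{ab}$, the
  term $Y_{ab}$ cancels in its curvature. By \eqref{eq:Nilpotent},
  uniformly for bounded $s$,
  \begin{equation}
    \label{eq:Curvature}
    \mathcal{F}_{ab}
    = \partial_a\mathcal{A}_b - \partial_b\mathcal{A}_a
    + \I[\mathcal{A}_a,\mathcal{A}_b]
    = E_{ab} + \beta_{ab} + o(1),
  \end{equation}
  where $\beta_{ab} = \frac12\sum_c s^c (Z_{abc} + Z_{bca})$. The
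  two-form $\beta = \sum_{a<b}\beta_{ab}\,\D s^a\wedge\D s^b$ satisfies
  \begin{equation}
    \label{eq:dBeta}
    \D\beta = J\, \D s^1\wedge\D s^2\wedge\D s^3 .
  \end{equation}

  Fix $r > 0$ by $r^3 = 3/(4j)$. We sweep out the sphere of radius $r$
  by the loops $\tau \mapsto \gamma(\theta,\tau)$, where
  $\theta\in[0,\pi]$, $\tau\in[0,2\pi]$ and
  \[
    \gamma(\theta,\tau) = r\big( \sin\theta\sin\tau,\;
    \sin\theta\cos\theta\,(1-\cos\tau),\;
    1 - \sin^2\!\theta\,(1-\cos\tau) \big).
  \]
  These are the circles cut out by the planes through a fixed tangent
  line at the north pole. The map $\gamma$ sends the boundary of the
  rectangle to the pole, and it sends the interior diffeomorphically onto
  the rest of the sphere. Let $\mathcal{A}_\theta$, $\mathcal{A}_\tau$,
  $\mathcal{F}_{\tau\theta}$ and $\beta_{\tau\theta}$ be the components
  of the pulled back forms. Define unitaries $U(\theta,\tau)$ by
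  $\partial_\tau U = -\I\mathcal{A}_\tau U$ and $U(\theta,0) = 1$. The
  holonomy $H(\theta) = U(\theta,2\pi)$ satisfies $H(0) = H(\pi) = 1$.
  A direct computation gives
  \[
    \partial_\tau\big( U^*(\partial_\theta U
    + \I\mathcal{A}_\theta U) \big)
    = \I\, U^*\mathcal{F}_{\tau\theta}U .
  \]
  As $\mathcal{A}_\theta$ vanishes for $\tau = 0$ and $\tau = 2\pi$, we
  conclude that
  \begin{equation}
    \label{eq:Holonomy}
    H^*H' = \I\int_0^{2\pi} U^*\mathcal{F}_{\tau\theta}U \,\D\tau .
  \end{equation}

  The derivative
  $\partial_\tau(U^*Z_{abc}U) = \I U^*[\mathcal{A}_\tau,Z_{abc}]U$ is
  $O(\varepsilon)$. Thus
  $U^*\beta_{\tau\theta}U = \beta_{\tau\theta} + o(1)$, uniformly in
  $(\theta,\tau)$. Let
  \[
    \Theta(\theta) = \int_0^\theta\!\!\int_0^{2\pi}
    \beta_{\tau\theta}(\theta',\tau)\,\D\tau\,\D\theta' .
  \]
  The integral of $|\D s^a\wedge\D s^b|$ over the sphere is $2\pi r^2$
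  for $a \ne b$. So \eqref{eq:Curvature} and \eqref{eq:Holonomy} give
  \[
    H' = \I H(\Theta' + e)
    \qquad\text{with}\qquad
    \int_0^\pi\norm{e(\theta)}\D\theta \le 2\pi r^2 d + o(1).
  \]
  Both $\Theta$ and $\Theta'$ are real linear combinations of the
  $Z_{abc}$, with bounded coefficients independent of $\hbar$. Hence
  $[\Theta,\Theta'] = o(1)$, and Duhamel's formula gives
  $(\E^{-\I\Theta})' = -\I\Theta'\E^{-\I\Theta} + o(1)$. It follows that
  $\norm{(H\E^{-\I\Theta})'} \le \norm{e} + o(1)$. Integrating over
  $\theta$, we find
  \[
    \big\|\E^{-\I\Theta(\pi)} - 1\big\| \le 2\pi r^2 d + o(1).
  \]

  By Stokes' theorem and \eqref{eq:dBeta},
  $\Theta(\pi) = \pm\frac43\pi r^3J = \pm\pi J/j$. The spectrum of $J$
  contains $\norm{J}$ or $-\norm{J}$, and $\norm{J} \to j$. So the left
  side tends to $2$. Therefore $\liminf d \ge 1/(\pi r^2)$, which is
  \eqref{eq:Lower}.
\end{proof}

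\begin{remark}
  Only finitely many iterated brackets of $f_1,f_2,f_3$ enter the proof.
  The theorem therefore holds with $C_c^\infty(M)$ replaced by any space
  of bounded smooth functions which is closed under conjugation and
  under the bracket.
\end{remark}

\begin{example}
  \label{ex:Monopole}
  Let $\mathbf{B}$ be a smooth vector field on $\R^3$, and consider on
  $\R^6$ the bracket with $\{q_a,q_b\} = 0$,
  $\{q_a,p_b\} = \delta_{ab}$ and
  $\{p_a,p_b\} = \sum_c\epsilon_{abc}\mathbf{B}_c(q)$. Then
  $\Jac(p_1,p_2,p_3) = -\operatorname{div}\mathbf{B}$. By
  Theorem~\ref{thm:Arbitrary}, the compactly supported observables can be
  represented on a separable Hilbert space with
  $\Dh = O(\hbar^{4/3})$, whatever the magnetic charge density is. On the
  other hand, let $f_a$ agree with $p_a$ near a point $(q,p)$. Then in
  every quantization the three remainders add up to at least
  $\frac13|\operatorname{div}\mathbf{B}(q)|^{2/3}\hbar^{4/3}$ for all
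  small $\hbar$.
\end{example}

The operator $V$ in \eqref{eq:V} is bounded below but not invertible,
which cannot happen in finite dimensions. The next statement shows that
finite dimensions, and more generally traces, are in fact incompatible
with Theorem~\ref{thm:Arbitrary}.

\begin{proposition}
  \label{prop:Traces}
  Let $M$ be compact and connected, and let $\Lambda$ be nondegenerate.
  Suppose that there is a quantization with $\Qh(1) = 1$ in unital
  algebras $\mathfrak{A}_\hbar$ which have tracial states
  $\operatorname{tr}_\hbar$. Then $\Lambda$ is Poisson.
\end{proposition}
\begin{proof}
  Put $\mu(f) = \lim \operatorname{tr}_\hbar(\Qh(f))$ along an
  ultrafilter on $I$ converging to $0$. Since
  $|\mu(f)| \le \norm{f}_\infty$ and $\mu(1) = 1$, this is a probability
  measure. Traces vanish on commutators, so $\mu(\{f,g\}) = 0$. Hence
  $\mu$ is invariant under the flows of the vector fields $\{f,\cdot\}$.
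  These flows generate a transitive group, so $\mu$ has full support.

  Let $f_1,f_2,f_3$ be real and $g = \Jac(f_1,f_2,f_3)$. The Jacobi
  identity for commutators gives
  \[
    \hbar^2\Qh(g) = \sum_{\text{cyclic}} [\Qh(f_1),\Dh(f_2,f_3)]
    + o(\hbar^2).
  \]
  We multiply by $\Qh(g)$ and take the trace. Each term of the sum
  becomes a term of the form
  $\operatorname{tr}_\hbar\big([\Qh(g),\Qh(f_1)]\,\Dh(f_2,f_3)\big)$,
  which is $o(\hbar^2)$. Thus $\mu(g^2) = 0$, and so $g = 0$.
\end{proof}

\section{Poisson manifolds and the threshold}
\label{sec:Poisson}

Now let $\Lambda$ be Poisson, and put $n = \dim M$. We keep the notation
$\kappa$ from Section~\ref{sec:Arbitrary}. In this case the local models
can be chosen so that they match exactly. We use the existence of
symplectic realizations in the following form \cite{crainicmarcut}: some
neighbourhood of the zero section of $T^*M$ has a symplectic form for
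which the projection to $M$ is a Poisson map. The second part of the
next lemma is the local uniqueness of realizations due to Weinstein
\cite{weinstein}.

\begin{lemma}
  \label{lem:Realizations}
  Let $x \in M$.
  \begin{enumerate}
  \item For each open neighbourhood $O$ of $x$ there is a Poisson
    submersion $\varphi: B_5 \to O$ with $\varphi(0) = x$, where
    $B_5 \subseteq \R^{2n}$.
  \item Let $\varphi$ and $\varphi'$ be Poisson submersions into $M$,
    defined near $u$ and $u'$ in $\R^{2n}$, with
    $\varphi(u) = \varphi'(u') = x$. Then there is a Hamiltonian map
    $\psi$ with $\psi(u) = u'$ and $\varphi'\circ\psi = \varphi$ near $u$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  A Darboux chart of the realization gives a Poisson submersion from a
  small ball into $O$ which sends $0$ to $x$. To enlarge the ball, apply
  in each of the $n$ coordinate planes the map
  \[
    (q,p) \longmapsto \sqrt{2(6+p)/L}\;(\sin Lq, \cos Lq),
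    \qquad |p| < 5 .
  \]
  It preserves $\D q\wedge\D p$, and its image shrinks to $0$ as
  $L \to \infty$. After a translation we obtain a symplectic local
  diffeomorphism from $B_5$ into the small ball which fixes $0$. This
  proves the first part.

  For the second part, give $\R^{2n}\times\R^{2n}$ the difference of the
  two symplectic forms. Near $(u,u')$, the set
  $Z = \{(v,v') \mid \varphi(v) = \varphi'(v')\}$ is a submanifold
  defined by the functions $\varphi^*f - \varphi'^*f$. The bracket of two
  such functions is $\varphi^*\{f,g\} - \varphi'^*\{f,g\}$, so $Z$ is
  coisotropic. The transposes of $\D_u\varphi$ and $\D_{u'}\varphi'$ are
  injective, and both pull back $\sigma$ to $\Lambda_x$. By Witt's
  extension theorem there is a linear symplectic map $L$ with
  $\D_{u'}\varphi'\circ L = \D_u\varphi$. Its graph is a Lagrangian
  subspace of $T_{(u,u')}Z$. A coisotropic submanifold is locally a linear
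  subspace in suitable Darboux coordinates. Hence $Z$ contains a
  Lagrangian submanifold through $(u,u')$ with this tangent space. Near
  $(u,u')$ it is the graph of a symplectic diffeomorphism, whose germ we
  extend to a Hamiltonian map.
\end{proof}

\begin{theorem}
  \label{thm:Poisson}
  If $\Lambda$ is Poisson, then there is a continuous positive
  quantization such that for all $f,g \in C_c^\infty(M)$
  \[
    \norm{\Qh(f)\Qh(g) - \Qh(fg)} = O(\hbar)
    \qquad\text{and}\qquad
    \norm{\Dh(f,g)} = O(\hbar^2).
  \]
\end{theorem}
\begin{proof}
  Using Lemma~\ref{lem:Realizations} and a compact exhaustion of $M$,
  choose Poisson submersions $\varphi_\alpha: B_5 \to M$, indexed by a
  set $A$ of positive integers, with two properties. The sets
  $\varphi_\alpha(B_1)$ cover $M$. The images
  $M_\alpha = \varphi_\alpha(B_5)$ are relatively compact and form a
  locally finite family.

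  We define a network with $N = \{1,2\}$. Fix $\alpha$. For each
  $u \in \overline{B_2}$ there are $\alpha'$ and $u' \in B_1$ with
  $\varphi_{\alpha'}(u') = \varphi_\alpha(u)$. The lemma provides a
  Hamiltonian map $\psi$ and a neighbourhood of $u$ on which $\psi$ takes
  values in $B_1$ and $\varphi_{\alpha'}\circ\psi = \varphi_\alpha$. A
  finite subcover yields a recentering $\Sigma(\alpha,1)$ and successors
  such that $M_{\alpha(1,k)}$ meets $M_\alpha$ and
  \begin{equation}
    \label{eq:ExactMatch}
    \varphi_{\alpha(1,k)}\circ\psi_k = \varphi_\alpha
    \quad\text{on } \supp\rho_k .
  \end{equation}
  We also put $\Sigma(\alpha,2) = \Sigma_0$ and $\alpha(2,k) = \alpha$.

  This time let $h = \hbar$. Choose $0 < h_\alpha \le 1/\alpha$ with
  $C_{\Sigma(\alpha,1)}h_\alpha \le 1/4$. Choose weights, continuous in
  $h$, with $w(\alpha,1) = 1$ for $h \le h_\alpha/2$ and
  $w(\alpha,1) = 0$ for $h \ge h_\alpha$. They are admissible for
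  $h \le h_0 = 1/(4C_{\Sigma_0})$. In this range we define
  \[
    \Qh(f) = \Phi(F^f), \qquad
    F^f_\alpha = f\circ\varphi_\alpha\circ\kappa,
  \]
  and for larger $\hbar$ we keep $\Qh$ constant. Again the maps are
  Hermitian, positive and contractive. Only finitely many $F^f_\alpha$
  are nonzero, and on a compact subset of $(0,h_0]$ only finitely many
  pairs $(\alpha,1)$ are active. Hence $V$, $P$ and $\Qh(f)$ are norm
  continuous.

  Given $f$ and $g$, let $A_1$ be the finite set of labels $\alpha$ for
  which $M_\alpha$ meets $\supp f\cup\supp g$. Let $A_0$ be the finite
  set of labels whose image meets $M_\alpha$ for some $\alpha \in A_1$.
  Every symbol which vanishes outside $A_1$ is carried by $A_0$, and the
  constant $C_0$ in Proposition~\ref{prop:Main} can be taken independent
  of $\hbar$. For small $\hbar$ only the pairs $(\alpha,1)$ are active on
  $A_0$. Then \eqref{eq:ExactMatch} shows that the second term in
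  \eqref{eq:Seminorm} vanishes for $F^f$ and $F^g$. So $\nu(F^f)$ and
  $\nu(F^g)$ are $O(\hbar)$. The first part of the proposition gives the
  claimed product estimate, as well as
  \[
    \Dh(f,g) = \I\hbar\,\Phi\big(\{F^f,F^g\}_0 - F^{\{f,g\}}\big)
    + O(\hbar^2).
  \]
  The symbol in parentheses does not depend on $\hbar$. It vanishes on
  $B_3$ because the maps $\varphi_\alpha$ are Poisson. By the second part
  of the proposition its image under $\Phi$ is $O(\hbar)$, whence
  $\Dh(f,g) = O(\hbar^2)$. Finally, the sets $\varphi_\alpha(B_1)$ cover
  $M$, so the third part gives $\norm{\Qh(f)} \to \norm{f}_\infty$.
\end{proof}

Theorems~\ref{thm:Arbitrary}, \ref{thm:Lower} and~\ref{thm:Poisson}
combine to the result announced in the introduction.

\begin{corollary}
  \label{cor:Threshold}
  Every bivector field has a positive Hermitian strict quantization over
  $[0,1]$ with $\Dh(f,g) = O(\hbar^{4/3})$ for all $f,g$. Moreover, the
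  following are equivalent:
  \begin{enumerate}
  \item The bracket satisfies the Jacobi identity.
  \item There is a quantization, over some sequence $\hbar \to 0$, with
    $\Dh(f,g) = o(\hbar^{4/3})$ for all $f,g$.
  \item There is a positive Hermitian strict quantization over $[0,1]$
    with $\Dh(f,g) = O(\hbar^2)$ for all $f,g$.
  \end{enumerate}
\end{corollary}

\begin{remark}
  For the symplectic two-sphere, Hawkins \cite{hawkins} proved that an
  expansion of the product up to $o(\hbar^2)$ is incompatible with a
  connected set of values of $\hbar$. By Theorem~\ref{thm:Poisson},
  Dirac's condition with remainder $O(\hbar^2)$ imposes no such
  integrality condition on any Poisson manifold. It does imply the Jacobi
  identity, by Theorem~\ref{thm:Lower}. The two classical requirements on
  a bracket thus become visible at different accuracies.
\end{remark}

\end{document}
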